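\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\He}{\mathbb H^n}
\newcommand{\D}{\mathcal D}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[An explicit homotopy for Rumin's complex]
{Poincar\'e and Sobolev inequalities for Rumin forms\\ from an explicit homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Heisenberg groups, Rumin's complex, Sobolev--Poincar\'e inequalities,
homotopy formula}
\subjclass{58A10, 35R03, 26D15, 43A80}

\maketitle

\begin{center}\textbf{Abstract}\end{center}
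We give a short proof of the global and interior Poincar\'e and Sobolev
inequalities of Baldi, Franchi and Pansu for Rumin forms on Heisenberg groups.
All of them follow from one explicit operator, obtained by averaging Cartan's
homotopy along suitable curves. No Laplacian is used, and the only
non-elementary estimate is the scalar Hardy--Littlewood--Sobolev inequality.

\section{Introduction}

\subsection{Inequalities for differential forms}

For a function $f$ on a Euclidean ball, Poincar\'e's inequality bounds $f$, up
to a constant, in terms of $df$. In other words, it provides a small primitive
of a closed $1$-form. In degree $h$, one asks whether every closed $h$-form
$\omega\in L^p$ has a primitive $\phi$ with $\|\phi\|_q\le C\|\omega\|_p$. This
is the \emph{$(p,q)$-Poincar\'e inequality}. The \emph{$(p,q)$-Sobolev
inequality} is the same statement for compactly supported $\omega$ and $\phi$.
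The \emph{interior} versions are stated on two concentric balls and allow some
room between them.

\subsection{The contact setting}

On the Heisenberg group $\He$, the complex adapted to the dilations is Rumin's
complex $(E_0^\bullet,d_c)$, see \cite{R94} and Section \ref{rumin}. Let
$Q=2n+2$ be the homogeneous dimension. The operator $d_c:E_0^{h-1}\to E_0^h$ has
order
\[
a=a(h)=\begin{cases}1&\text{if }h\ne n+1,\\ 2&\text{if }h=n+1\end{cases}
\]
in the horizontal derivatives. On $L^p$ forms, $d_c$ is understood in the sense
of distributions. Balls $B(x,r)$ are Kor\'anyi balls.

\subsection{Results}

Let $1\le h\le 2n+1$ and $1<p\le q<\infty$. As in \cite{BFP}, consider the
assumptions
\[
E(h,p,q,n):\ \frac1p-\frac1q=\frac aQ,\qquad\qquad
I(h,p,q,n):\ \frac1p-\frac1q\le\frac aQ .
\]
We prove the two main theorems of Baldi, Franchi and Pansu
\cite[Theorems 1.1 and 1.2]{BFP}, in the following form.

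\begin{theorem}\label{global}
Assume $E(h,p,q,n)$. There is a constant $C$ such that:
\begin{itemize}
\item[i)] every $d_c$-closed $\omega\in L^p(\He,E_0^h)$ can be written
$\omega=d_c\phi$, with
\[
\|\phi\|_{L^q(\He)}\le C\|\omega\|_{L^p(\He)};
\]
\item[ii)] if moreover $\omega$ has compact support, and $\int\omega=0$ when
$h=2n+1$, then $\phi$ can be chosen with compact support, and smooth if
$\omega$ is smooth.
\end{itemize}
\end{theorem}

\begin{theorem}\label{interior}
Assume $I(h,p,q,n)$, let $\lambda>1$ and put $\mu=a-Q/p+Q/q$. There is a
constant $C$ such that, for all balls $B=B(x_0,r)$ and $B'=B(x_0,\lambda r)$:
\begin{itemize}
\item[i)] for every $d_c$-closed $\omega\in L^p(B',E_0^h)$ there is a form
$\phi$ on $B$ with
\[
d_c\phi=\omega\text{ on }B,\qquad
\|\phi\|_{L^q(B)}\le Cr^\mu\|\omega\|_{L^p(B')};
\]
\item[ii)] for every $d_c$-closed $\omega\in L^p(B,E_0^h)$ compactly supported
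in $B$, with $\int\omega=0$ when $h=2n+1$, there is a form $\phi$ compactly
supported in $B'$, smooth if $\omega$ is smooth, with
\[
d_c\phi=\omega\text{ on }\He,\qquad
\|\phi\|_{L^q(B')}\le Cr^\mu\|\omega\|_{L^p(B)}.
\]
\end{itemize}
\end{theorem}

In top degree the condition $\int\omega=0$ is necessary, by Stokes' formula.
The gauge and Carnot--Carath\'eodory distances are equivalent, so Theorem
\ref{interior} also holds for Carnot--Carath\'eodory balls when $\lambda$ is
large enough.

\subsection{Earlier work}

The proof in \cite{BFP} (see \cite{BFP22} for the published version) starts from
Rumin's Laplacian, which has order four in the middle degrees. It uses the
hypoellipticity of this operator, its homogeneous fundamental solution, and a
Liouville theorem to commute the inverse with $d_c$. The resulting kernels are
truncated to produce a smoothing operator, and Euclidean homotopies are applied
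to the smoothed forms. The same scheme treats volume forms on Carnot groups in
\cite{BFP24}. Global inequalities on other Carnot groups are proved by Pansu and
Rumin \cite{PR} with a pseudodifferential calculus, and by Baldi and Rosa
\cite{BR} with an $L^p$ Hodge decomposition. The proof below needs none of these
tools.

It does borrow several ideas. Averaging Cartan's homotopy over its end point is
due to Iwaniec and Lutoborski \cite{IL}. The transposed operator, which controls
supports, is of Bogovski\u\i's type \cite{Bog,MMM,CM}. Transferring a de Rham
homotopy by means of Rumin's projectors is done in \cite{BFP}. The curves we use
come from the integral representations of \emph{functions} on $\He$ due to
Romanovski\u\i\ \cite{Rom}; see also \cite{IV}. Our contribution is the
observation that, along these curves, the transferred homotopy has the right
order in every degree, so that no smoothing is required.

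\subsection{Questions left aside}

The paper \cite{BFP} also contains a separate result on smoothing operators on
contact manifolds of bounded geometry. We neither use nor reprove it. We do not
address the case $\lambda=1$, nor the critical exponents when $p=1$ or
$q=\infty$.

\section{Scheme of proof}

Join a point $x$ to a point $y$ by the curve
\[
\gamma_y(s,x)=x\cdot\delta_s(x^{-1}y),\qquad 0\le s\le1 .
\]
It is not horizontal, but at time $s$ it has moved a distance proportional to
$s$. Hence averaging over $y$ amounts to averaging over a Heisenberg ball of
radius about $s$ around $x$. Euclidean segments lack this property.
\begin{enumerate}
\item Averages at scale $s$ keep their form when composed, on either side, with
$s$ times a horizontal derivative (Lemma \ref{stable}).
\item In a coframe rescaled by $s$, the averaged Cartan homotopy $H$ is an
integral of such averages (Lemma \ref{H}), and Rumin's projector is a polynomial
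in the rescaled derivatives. So $H$ transfers to a homotopy $K$ of Rumin's
complex whose kernel is bounded by the Riesz kernel of order $a$
(Proposition \ref{K}).
\item On the unit ball, $K$ gives the Poincar\'e inequality and its transpose
gives the Sobolev inequality. Scaling does the rest.
\end{enumerate}

\section{Heisenberg groups and Rumin's complex}\label{rumin}

This section recalls standard material from \cite{R94,R01}.

\subsection{Forms and weights}

Write points of $\He=\R^{2n}\times\R$ as $x=(x',x'')$, and let
$\sigma(x',y')=\sum_{j=1}^n(x_jy_{n+j}-x_{n+j}y_j)$. The product, the dilations
and the gauge are
\[
xy=\big(x'+y',\,x''+y''+\tfrac12\sigma(x',y')\big),\quad
\delta_sx=(sx',s^2x''),\quad \varrho(x)=(|x'|^4+|x''|^2)^{1/4}.
\]
The identity is $e=0$, and $B(x,r)$ is the ball for the distance
$\varrho(x^{-1}y)$. Lebesgue measure is bi-invariant, and $\delta_s$ has
Jacobian $s^Q$.

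The forms $\xi_j=dx_j$ ($j\le2n$) and $\theta=dx''-\frac12\sigma(x',dx')$ make
up a left-invariant coframe. The dual frame is $W_1,\dots,W_{2n},T$, and
$T=[W_1,W_{n+1}]$. The exterior monomials $\xi_I$ in this coframe are declared
orthonormal. We identify a form with the vector of its coefficients in this
basis. Give each $\xi_j$ weight $1$ and $\theta$ weight $2$, and let $w(I)$ be
the total weight of $\xi_I$. Then
\begin{equation}\label{d}
d=d_0+\sum_{j=1}^{2n}\xi_j\wedge W_j+\theta\wedge T,
\end{equation}
where $W_j$ and $T$ act on coefficients, and
$d_0(\alpha+\theta\wedge\beta)=d\theta\wedge\beta$ for horizontal (that is,
$\theta$-free) forms $\alpha,\beta$. The operator $d_0$ is a constant matrix and
preserves weights.

\subsection{Rumin's complex}

Let $b$ be the inverse of $d_0:(\ker d_0)^\perp\to\operatorname{Im}d_0$, extended
by zero on $(\operatorname{Im}d_0)^\perp$. It preserves weights, kills multiples
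of $\theta$, and takes its values among multiples of $\theta$. Hence $b^2=0$ and
$bdb=bd_0b=b$. Set
\[
\Pi_{E_0}=1-bd_0-d_0b,\qquad \Pi_E=1-bd-db .
\]
The first operator is the orthogonal projection onto
$E_0=\ker d_0\cap(\operatorname{Im}d_0)^\perp$, whose sections are the Rumin
forms. The second commutes with $d$. Both give zero when composed with $b$ on
either side. It follows that $\Pi_E^2=\Pi_E=\Pi_E\Pi_{E_0}\Pi_E$ and
$\Pi_{E_0}\Pi_E\Pi_{E_0}=\Pi_{E_0}$. Thus the operators
\[
A=\Pi_E|_{E_0},\qquad P=\Pi_{E_0}\Pi_E,\qquad d_c=PdA
\]
satisfy
\begin{equation}\label{chain}
PA=1,\qquad dA=Ad_c,\qquad Pd=d_cP .
\end{equation}
On functions, $A=P=1$.

By the Lefschetz decomposition, $E_0^h$ consists of the horizontal
$h$-covectors orthogonal to the multiples of $d\theta$ if $h\le n$, and of the
$h$-covectors $\theta\wedge\beta$ with $\beta$ horizontal and
$d\theta\wedge\beta=0$ if $h>n$. In particular $E_0^h$ has pure weight $w_h$,
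where $w_h=h$ for $h\le n$ and $w_h=h+1$ for $h>n$. So
\begin{equation}\label{gap}
w_h-w_{h-1}=a(h).
\end{equation}
Pull-backs by left translations and dilations commute with $d$, $b$ and
$\Pi_{E_0}$, hence with $d_c$.

\subsection{Duality}

The Hodge star maps $E_0^h$ onto $E_0^{2n+1-h}$. Therefore the pairing
$\pair\alpha\beta=\int\alpha\wedge\beta$ of Rumin forms of complementary degrees
is nondegenerate. It is symmetric, since the dimension is odd.

For a Rumin form $\alpha$, the difference $A\alpha-\alpha=-b\,d\alpha$ is a
multiple of $\theta$. If $\deg\alpha>n$, then $\alpha$ and $d\alpha$ are
multiples of $\theta$, and $A\alpha=\alpha$. So
$A\alpha\wedge A\beta=\alpha\wedge\beta$ in complementary degrees. By
\eqref{chain} and Stokes' formula,
\begin{equation}\label{stokes}
\pair{d_c\phi}\eta=(-1)^h\pair\phi{d_c\eta},\qquad\deg\phi=h-1,
\end{equation}
for smooth forms, one of which has compact support. Letting $\eta$ range over
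the space $\D$ of test forms, this identity defines $d_c\phi$ for
$\phi\in L^1_{\rm loc}$.

\section{Kernels}

Fix $\lambda>1$. Until the scaling argument at the end of the paper,
$B=B(e,1)$ and $B'=B(e,\lambda)$.

\subsection{Averages at scale $s$}

The map $\gamma_y(s,x)=x\,\delta_s(x^{-1}y)$ is polynomial in $(s,x,y)$, with
$\gamma_y(0,x)=x$ and $\gamma_y(1,x)=y$. For $y=e$,
\[
\gamma_e(s,x)=\big((1-s)x',(1-s^2)x''\big),
\]
so $\gamma_e$ maps $[0,1]\times\overline B$ into $\overline B$. By uniform
continuity we can fix $\psi\in\D(B)$, with $\int\psi=1$, supported so close to
$e$ that the compact set
\[
\Sigma=\{\gamma_y(s,x):\ 0\le s\le1,\ x\in\overline B,\ y\in\supp\psi\}
\]
is contained in $B'$.

\begin{definition}
An \emph{averaging family} is a family $(R_s)_{0<s\le1}$ of operators on smooth
vector-valued functions on $\He$, of the form
\[
R_sf(x)=\int\kappa(s,x,u)\,f(x\,\delta_su)\,du ,
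\]
where the matrix $\kappa$ is smooth on $[0,1]\times\He\times\He$ and vanishes
when $xu\notin\supp\psi$.
\end{definition}

Averaging families are stable under sums and under composition with constant
matrices.

\begin{lemma}\label{stable}
If $(R_s)$ is an averaging family, so are $(R_s\circ sW_j)$ and
$(sW_j\circ R_s)$, for $j\le 2n$.
\end{lemma}

\begin{proof}
Let $g_\tau=\exp(\tau W_j)$, so that $\delta_sg_\tau=g_{s\tau}$. The
substitutions $u\mapsto ug_{-\tau}$ and $u\mapsto g_{-\tau}u$ give, respectively,
\begin{align*}
\int\kappa(s,x,u)\,f\big(x\,(\delta_su)\,g_{s\tau}\big)\,du
 &=\int\kappa(s,x,ug_{-\tau})\,f(x\,\delta_su)\,du,\\
R_sf(xg_{s\tau})&=\int\kappa(s,xg_{s\tau},g_{-\tau}u)\,f(x\,\delta_su)\,du .
\end{align*}
Differentiate at $\tau=0$. The left-hand sides become $R_s(sW_jf)(x)$ and
$sW_jR_sf(x)$. The new kernels are combinations of derivatives of $\kappa$ with
smooth coefficients. So they are smooth up to $s=0$, and they vanish on the open
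set $\{xu\notin\supp\psi\}$.
\end{proof}

\subsection{Fractional integration}

The Hardy--Littlewood--Sobolev inequality on $\He$
\cite[Proposition 1.11]{Fol} states that convolution with $\varrho^{a-Q}$ is
bounded from $L^p(\He)$ to $L^q(\He)$ if $0<a<Q$, $1<p<q<\infty$ and
$1/p-1/q=a/Q$.

\begin{lemma}\label{riesz}
Assume $I(h,p,q,n)$. An integral operator whose kernel satisfies
$|k(x,z)|\le C\varrho(x^{-1}z)^{a-Q}$ is bounded from $L^p(U)$ to $L^q(V)$, for
all bounded open sets $U,V\subset\He$.
\end{lemma}

\begin{proof}
The case $1/p-1/q=a/Q$ has just been quoted. Otherwise put $1/m=1-1/p+1/q$. Then
$m(Q-a)<Q$, so $\varrho^{a-Q}\in L^m_{\rm loc}$, and Young's inequality applies.
\end{proof}

\section{Homotopy formulae and proof of the inequalities}

\subsection{A homotopy of de Rham's complex}

For a smooth form $\alpha$ on $\He$, view $\gamma_y^*\alpha$ as a form on
$[0,1]\times\He$, and define
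\[
H\alpha=-\int\psi(y)\int_0^1\iota_{\partial_s}\gamma_y^*\alpha\;ds\,dy .
\]
This is a smooth form on $\He$. Since $\gamma_y$ is a homotopy from the identity
to the constant map $y$, Cartan's formula gives
\begin{equation}\label{cartan}
dH\alpha+Hd\alpha=
\begin{cases}\alpha&\text{if }\deg\alpha\ge1,\\
\alpha-\int\psi\alpha&\text{if }\deg\alpha=0.\end{cases}
\end{equation}
Let $D_s$ be the diagonal matrix defined by $D_s\xi_I=s^{w(I)}\xi_I$.

\begin{lemma}\label{H}
There is an averaging family $(R_s)$ such that
\[
H\alpha=\int_0^1D_s^{-1}R_sD_s\alpha\,\frac{ds}s .
\]
The integrand $s^{-1}D_s^{-1}R_sD_s\alpha$ extends smoothly to $[0,1]\times\He$.
\end{lemma}

\begin{proof}
For a map $v$ with values in $\He$, write $\theta(v)=v^*\theta$. The formulas for
the product and the dilations give
\[
\theta(xv)=\theta(x)+\theta(v)+\sigma(dx',v'),\qquad
\theta(\delta_sv)=s^2\theta(v)+2s\,v''\,ds .
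\]
Fix $y$ and put $u=x^{-1}y$. Since $xu$ is constant, $du'=-dx'$ and
$\theta(u)=-\theta(x)-\sigma(dx',u')$. As $\gamma_y=x\,\delta_su$, we obtain
\begin{equation}\label{key}
\begin{aligned}
\frac{\gamma_y^*\xi_j}{s}&=(1-s)\,\frac{\xi_j}{s}+u_j\,\frac{ds}s,\\
\frac{\gamma_y^*\theta}{s^2}&=(1-s^2)\,\frac\theta{s^2}
 +(1-s)\,\sigma\Big(\frac{dx'}s,u'\Big)+2u''\,\frac{ds}s .
\end{aligned}
\end{equation}
In the rescaled coframe $\xi_j/s$, $\theta/s^2$, $ds/s$, all the coefficients in
\eqref{key} are polynomials in $(s,u)$. Taking exterior products, we find
polynomials $c_{LI}$, independent of $y$, such that
\[
\iota_{\partial_s}\gamma_y^*\xi_I
=\frac1s\sum_L s^{-w(L)}\,c_{LI}(s,u)\,s^{w(I)}\,\xi_L .
\]
With $c=(c_{LI})$, this reads
$\iota_{\partial_s}\gamma_y^*\alpha
=s^{-1}D_s^{-1}c(s,u)D_s\,\alpha(x\,\delta_su)$. Multiply by $-\psi(y)$,
integrate in $y$ and substitute $y=xu$. This proves the formula, with
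$\kappa(s,x,u)=-\psi(xu)\,c(s,u)$. The last assertion holds because
$\iota_{\partial_s}\gamma_y^*\alpha$ is smooth in $(s,x,y)$.
\end{proof}

\subsection{A homotopy of Rumin's complex}

On smooth Rumin forms on $\He$, set $K=PHA$. By \eqref{chain},
$d_cK+Kd_c=P(dH+Hd)A$. So \eqref{cartan} gives
\begin{equation}\label{homK}
d_cK\omega+Kd_c\omega=
\begin{cases}\omega&\text{if }\deg\omega\ge1,\\
\omega-\int\psi\omega&\text{if }\deg\omega=0.\end{cases}
\end{equation}

\begin{proposition}\label{K}
Let $1\le h\le2n+1$ and $a=a(h)$. There is an averaging family, with kernel
$\kappa$, such that for every smooth Rumin $h$-form $\omega$,
\begin{equation}\label{formK}
K\omega(x)=\int_0^1s^{a-1}\int\kappa(s,x,u)\,\omega(x\,\delta_su)\,du\,ds .
\end{equation}
For $x\in B$ we have $K\omega(x)=\int k(x,z)\,\omega(z)\,dz$, where
\begin{equation}\label{bound}
|k(x,z)|\le C\varrho(x^{-1}z)^{a-Q},\qquad k(x,z)=0\ \text{ if }z\notin\Sigma .
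\end{equation}
\end{proposition}

\begin{proof}
The matrix $D_s$ commutes with $d_0$, $b$ and $\Pi_{E_0}$. By \eqref{d},
\[
D_s\,d\,D_s^{-1}=d_0+\sum_j\xi_j\wedge sW_j+\theta\wedge[sW_1,sW_{n+1}] .
\]
Hence $\Pi_s:=D_s\Pi_ED_s^{-1}$ is a polynomial in $sW_1,\dots,sW_{2n}$ whose
coefficients are constant matrices, independent of $s$. Let $(R_s)$ be as in
Lemma \ref{H}. By Lemma \ref{stable}, $(\Pi_{E_0}\Pi_sR_s\Pi_s)$ is an averaging
family. Differentiating under the integral sign in Lemma \ref{H}, we get
\[
K\omega=\int_0^1D_s^{-1}\,\Pi_{E_0}\Pi_sR_s\Pi_s\,D_s\omega\,\frac{ds}s .
\]
Here $D_s$ acts on $E_0^h$ as the scalar $s^{w_h}$, and $D_s^{-1}$ acts on
$E_0^{h-1}$ as the scalar $s^{-w_{h-1}}$. By \eqref{gap}, this is \eqref{formK}.

The substitution $z=x\,\delta_su$ gives
\[
k(x,z)=\int_0^1s^{a-1-Q}\,\kappa\big(s,x,\delta_{1/s}(x^{-1}z)\big)\,ds .
\]
Let $x\in\overline B$. If $\kappa(s,x,u)\ne0$, then $y=xu\in\supp\psi$. Thus
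$\varrho(u)\le2$ and $z=\gamma_y(s,x)\in\Sigma$. In particular $\kappa$ is
bounded for $x\in\overline B$, and only the values $s\ge\varrho(x^{-1}z)/2$
contribute to $k(x,z)$. Since $a<Q$,
\[
|k(x,z)|\le C\int_{\varrho(x^{-1}z)/2}^\infty s^{a-1-Q}\,ds
=C'\varrho(x^{-1}z)^{a-Q}.\qedhere
\]
\end{proof}

The kernel $k$ extends $K$ to an operator from integrable forms on $B'$ to
integrable forms on $B$. Let $J$ be its transpose, with the sign convention
\begin{equation}\label{transpose}
\pair{J\omega}\beta=(-1)^h\pair\omega{K\beta}.
\end{equation}
Here $\omega$ is an $h$-form on $B$ and $\beta$ is a $(2n+2-h)$-form on $B'$; on
functions, $J=0$. Thus $J$ is the integral operator with the transposed kernel,
up to sign. By \eqref{bound} and Fubini's theorem, \eqref{transpose} holds
whenever one of the two forms is integrable and the other is bounded.

\begin{proposition}\label{J}
\begin{itemize}
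\item[i)] Under $I(h,p,q,n)$, the operators
\[
K:L^p(B',E_0^h)\to L^q(B,E_0^{h-1}),\qquad J:L^p(B,E_0^h)\to L^q(B',E_0^{h-1})
\]
are bounded, and $J\omega$ is supported in $\Sigma$.
\item[ii)] $J$ maps $\D(B,E_0^h)$ into $\D(B',E_0^{h-1})$.
\item[iii)] If $\eta\in\D(B,E_0^h)$ and $0\le h\le2n$, then
$\eta=d_cJ\eta+Jd_c\eta$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $a(2n+2-h)=a(h)$, assertion i) follows from \eqref{bound} and Lemma
\ref{riesz}.

Insert \eqref{formK} in \eqref{transpose} and change the variable $x$ into
$z=x\,\delta_su$. This gives
\[
J\eta(z)=(-1)^h\int_0^1s^{a-1}\int_{\varrho(u)\le2}
\kappa\big(s,z\,\delta_su^{-1},u\big)^t\,\eta(z\,\delta_su^{-1})\,du\,ds ,
\]
where $t$ denotes transposition for the wedge pairing. The integrand is smooth
and the domain of integration is compact. This proves ii).

For iii), let $\beta$ be a test form of degree $2n+1-h\ge1$. By
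\eqref{homK}, \eqref{stokes} and \eqref{transpose},
\begin{align*}
\pair\eta\beta&=\pair\eta{Kd_c\beta}+\pair\eta{d_cK\beta}\\
&=(-1)^h\pair{J\eta}{d_c\beta}+(-1)^{h+1}\pair{d_c\eta}{K\beta}
=\pair{d_cJ\eta+Jd_c\eta}\beta .\qedhere
\end{align*}
\end{proof}

\subsection{The inequalities}

\begin{proof}[Proof of Theorem \ref{interior}]
Suppose first that $x_0=e$ and $r=1$. We take $\phi=K\omega$ in i) and
$\phi=J\omega$ in ii). Proposition \ref{J} provides the norm bounds and, in ii),
the support and smoothness properties. It remains to check that
$d_c\phi=\omega$.

i) Let $\eta\in\D(B,E_0^{2n+1-h})$. Then $J\eta$ is a test form on $B'$, so
$\pair\omega{d_cJ\eta}=0$. By Proposition \ref{J}, iii) and \eqref{transpose},
\[
\pair\omega\eta=\pair{Jd_c\eta}\omega=(-1)^h\pair{K\omega}{d_c\eta}.
\]
This means that $d_cK\omega=\omega$ on $B$.

ii) Let $\eta\in\D(\He,E_0^{2n+1-h})$. Since $K\eta$ is smooth and $\omega$ is
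closed with compact support, $\pair\omega{d_cK\eta}=0$. If $h=2n+1$, the
constant $\int\psi\eta$ in \eqref{homK} pairs to zero with $\omega$, because
$\int\omega=0$. Hence, in every degree,
\[
\pair\omega\eta=\pair\omega{Kd_c\eta}=(-1)^h\pair{J\omega}{d_c\eta}.
\]
This means that $d_cJ\omega=\omega$ on $\He$.

For a general ball, pull back by $F(x)=x_0\,\delta_rx$. The operator $F^*$
commutes with $d_c$, and on Rumin $h$-forms
\[
\|F^*\omega\|_{L^p(U)}=r^{w_h-Q/p}\|\omega\|_{L^p(F(U))}.
\]
By \eqref{gap}, the constant gets multiplied by
$r^{w_h-w_{h-1}-Q/p+Q/q}=r^\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Take $\lambda=2$. Now $\mu=0$, so the constants in Theorem \ref{interior} do not
depend on the radius. Assertion ii) follows by choosing a ball that contains
$\supp\omega$.

For i), let $\phi_m$ be the primitive of $\omega$ on $B(e,m)$ given by Theorem
\ref{interior}, i), extended by zero. Then
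$\|\phi_m\|_{L^q(\He)}\le C\|\omega\|_{L^p(\He)}$ for every integer $m\ge1$.
Since $1<q<\infty$, a subsequence converges weakly in $L^q$ to a form $\phi$
satisfying the same bound. For any test form $\eta$, the identity
$\pair\omega\eta=(-1)^h\pair{\phi_m}{d_c\eta}$ holds when $m$ is large, and it
passes to the limit. Thus $d_c\phi=\omega$.
\end{proof}

\begin{remark}
The primitives in Theorem \ref{interior} depend linearly on $\omega$ and do not
depend on $p$ or $q$. When $1/p-1/q<a/Q$, Lemma \ref{riesz} uses only Young's
inequality. In that range the proof of Theorem \ref{interior} is therefore valid
for all $1\le p\le q\le\infty$.
\end{remark}

\end{document}
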